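\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ball}{\text{\sf B}}

\begin{document}

\title[The largest component in random induced subgraphs of $n$-cubes]
      {The largest component in random induced subgraphs of $n$-cubes:
       a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Reidys' theorem on the subgraph of the
binary $n$-cube induced by a random vertex set of density
$\lambda_n=\frac{1+\chi_n}{n}$. The theorem states that for
$\epsilon\ge\chi_n\ge n^{-\frac13+\delta}$ the largest component is
a.s.~unique and has $(1+o(1))\,\alpha(\chi_n)\lambda_n2^n$ vertices, where
$\alpha(\chi)$ is the positive root of $1-x=e^{-(1+\chi)x}$. We obtain the size
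from a recursion in the dimension and the uniqueness from a convexity argument
of Aizenman, Kesten and Newman. The proof needs no second round of
randomization, no isoperimetric inequality, no enumeration of trees and no
large deviation bound. It covers the larger range
$\epsilon\ge\chi_n\gg\sqrt{\ln n/n}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that a giant component
appears when the edges of the $n$-cube $Q_2^n$ are kept independently with
probability $\frac{1+\epsilon}{n}$. Bollob\'as, Kohayakawa and \L uczak
determined its size \cite{BKL92}, and in \cite{BKL94} they treated random
vertex sets of density $\frac{1+\epsilon}{n}$ for constant $\epsilon$. Reidys
\cite{Reidys} extended the latter result to densities $\frac{1+\chi_n}{n}$ with
$\chi_n\ge n^{-\frac13+\delta}$. For small constant $\epsilon$, Diskin and
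Krivelevich \cite{DK} later showed that all other components have size $O(n)$,
and Diskin, Krivelevich and Markbreit \cite{DKM} proved the corresponding
statements for a wide class of regular graphs.

The simplest proof of a result of this kind that we know is Krivelevich's
\cite{Kriv}, for the edge model. It couples a component with a branching
process, excludes intermediate sizes by counting trees and applying Harper's
isoperimetric inequality, and obtains concentration from a martingale
inequality. It then shows that large components come close to every vertex, and
merges them as in \cite{AKS}: each split of the large components is crossed by
many disjoint short paths, and a second round of randomization selects one such
path for every split. The vertex model needs more work in the first steps, see
\cite{DKM}, or the multi-stage construction of subcomponents in \cite{Reidys}.
We prove the following by a shorter route.

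\medskip
{\bf Theorem.} {\it Fix $\epsilon>0$ and $k\in\mathbb{N}$. Let
$\lambda_n=\frac{1+\chi_n}{n}$, where $\chi_n\le\epsilon$ and
$\chi_n/\sqrt{\ln n/n}\to\infty$, and let $\Gamma_n$ be the subgraph of $Q_2^n$
induced by a set containing each vertex independently with probability
$\lambda_n$. Then a.s.~$\Gamma_n$ has a unique largest component $C_n^{(1)}$,
\begin{equation}
|C_n^{(1)}|\sim\alpha(\chi_n)\,\frac{1+\chi_n}{n}\,2^n ,
\end{equation}
and every other component has at most $2^n/n^k$ vertices. Here $\alpha(\chi)$
is the root in $(0,1)$ of $1-x=e^{-(1+\chi)x}$, and
$\alpha(\chi_n)\sim2\chi_n$ if $\chi_n=o(1)$.}
\medskip

The number $\alpha(\epsilon)$ is the survival probability of the Poisson
branching process of mean $1+\epsilon$. Thus the cases $\chi_n=\epsilon$ and
$o(1)=\chi_n\ge n^{-\frac13+\delta}$ give the two assertions of the main
theorem of \cite{Reidys}. The $O(n)$ bound of \cite{DK,DKM} for the other
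components is not part of that theorem, and we do not recover it.

The idea is to mark a polynomially small fraction of the vertices at random and
to work with the components that contain a mark, in place of those that exceed
a given size. The probability of lying in a marked component almost solves the
equation for $\alpha$ (Lemma~\ref{L:theta}). A single step of exploration shows
this, so no large subcomponent has to be constructed. Since marks are rare,
there are few marked components, and this forces them to touch rarely
(Lemma~\ref{L:junction}). But they come close to almost every vertex
(Lemma~\ref{L:layers}). Hence along a fixed path we typically see the same
marked component throughout (Lemma~\ref{L:paths}). Apart from the inequalities
of Markov and Cauchy--Schwarz, the only probabilistic result used without proof
is Harris' inequality.

Several of the ideas are borrowed. The marks are the ``ghost field'' of
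percolation theory, see \cite{AB}. Lemma~\ref{L:junction} is a form of
Hutchcroft's two-ghost inequality \cite{Hutch} (see \cite{TN} for the vertex
model), and we prove it by the convexity argument of Aizenman, Kesten and
Newman \cite{AKN}. Adding a short path in order to make two components touch,
as in Lemma~\ref{L:paths}, is how Alon, Benjamini and Stacey \cite{ABS} prove
uniqueness in expanders of bounded degree; see also \cite{Hutch}. Discarding
the directions already used by an exploration, and using disjoint subcubes to
find a large component near a given vertex, are familiar devices
\cite{AKS,Reidys,DK,Kriv}. What we add is the recursion of
Lemma~\ref{L:theta}, solved by an extremal choice of the dimension, and the
observation that these tools together replace the two-round argument in the
cube.

\subsection{Notation and terminology}
The vertex set of $Q_2^n$ is $\mathbb{F}_2^n$, with unit vectors
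$e_1,\dots,e_n$, and the neighbors of $v$ are the vertices $v+e_i$. For
$0\le d\le n$ we identify $Q_2^d$ with the span
$\langle e_1,\dots,e_d\rangle$. We write $\Ball(v,j)$ for the ball of radius
$j$ around $v$, and $\partial C$ for the vertex boundary of $C$, that is, the
set of vertices outside $C$ with a neighbor in $C$. Induced subgraphs are
identified with their vertex sets, and the vertices of $\Gamma_n$ are called
{\it selected}.

The hypotheses of the Theorem are in force throughout, and $n$ is large.
Constants in $O(\cdot)$ depend only on $\epsilon$ and $k$, and ``a.s.'' means
with probability tending to $1$. We abbreviate
\[
\lambda=\lambda_n,\quad c=1+\chi_n,\quad \alpha=\alpha(\chi_n),\quad
\gamma=\sqrt{\ln n/n},\quad m=\lceil\gamma n\rceil,\quad g=n^{-4k-28}.
\]
Every vertex of $Q_2^n$ is {\it marked} with probability $g$, independently of
the other vertices and of $\Gamma_n$. A component of an induced subgraph is
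{\it marked} if it contains a marked vertex. We denote by $W$ the union of the
marked components of $\Gamma_n$.

\section{Preliminaries}

Call an event {\it decreasing} if it is preserved when selected vertices or
marks are removed. Harris' inequality \cite{Harris} says that, under a product
measure, decreasing events $A_i$ satisfy
$\PP(\bigcap_iA_i)\ge\prod_i\PP(A_i)$. We will also use
\begin{equation}\label{E:power}
|x^j-y^j|\le j\,|x-y|\qquad\text{for $x,y\in[0,1]$ and $j=0,1,2,\dots$}
\end{equation}

Next we check that approximate solutions of the equation for $\alpha$ are close
to $\alpha$. For $x\in[0,1]$ let
\[
\phi(x)=\frac{1-e^{-cx}}{x}=\int_0^ce^{-sx}\,ds,\qquad\text{so that}\qquad
-\phi'(x)=\int_0^cse^{-sx}\,ds .
\]
The last integral lies between $\int_0^1se^{-s}\,ds>\frac14$ and $c^2/2$. As
$\phi(0)=c>1>\phi(1)$, the equation $\phi(x)=1$ has exactly one root in
$(0,1)$, namely $\alpha$, and for $\eta\ge0$
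\begin{equation}\label{E:stable}
\phi(x)\le1+\eta\ \Longrightarrow\ x\ge\alpha-4\eta,\qquad
\phi(x)\ge1-\eta\ \Longrightarrow\ x\le\alpha+4\eta .
\end{equation}
Moreover $\chi_n=\phi(0)-\phi(\alpha)=-\alpha\,\phi'(x_0)$ for some
$x_0\in(0,\alpha)$. Hence $2\chi_n/c^2\le\alpha\le4\chi_n$, and in particular
\begin{equation}\label{E:small}
\gamma=o(\alpha).
\end{equation}
If $\chi_n\to0$, then $x_0\to0$ and $c\to1$, so $-\phi'(x_0)\to\frac12$ and
$\alpha\sim2\chi_n$.

\section{Marked subcomponents}

For $0\le d\le n$ let
\[
\theta_d=\PP\left(\text{$0$ lies in a marked component of
$\Gamma_n\cap Q_2^d$}\ \middle|\ 0\in\Gamma_n\right).
\]
Then $g=\theta_0\le\theta_1\le\dots\le\theta_n\le1$, and by symmetry
$\PP(v\in W)=\lambda\theta_n$ for every vertex $v$. Since $g$ is only
polynomially small, there must be a dimension close to $n$ at which $\theta_d$
hardly grows. Our first lemma exploits this.

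\begin{lemma}\label{L:theta}
We have
$\ \alpha-O(\gamma)\le\theta_{n-m}\le\theta_n\le\alpha+O(\gamma)$.
\end{lemma}

\begin{proof}
{\it Claim $1$.} $\theta_{n-m}\ge\alpha-O(\gamma)$.\\
Choose $d\in\{0,\dots,n-m\}$ minimizing $e^{-\gamma d}\theta_d$ and put
$\theta=\theta_d$. Comparing $d$ with $n-m$ gives
$e^{-\gamma d}g\le e^{-\gamma(n-m)}$, that is,
\begin{equation}\label{E:dim}
n-d\le m+\gamma^{-1}\ln(1/g)=O(\gamma n).
\end{equation}
Comparing $d$ with $d-j$ gives
\begin{equation}\label{E:slow}
\theta_{d-j}\ge e^{-\gamma j}\,\theta\ge\theta-\gamma j\,\theta
\qquad(0\le j\le d).
\end{equation}
Condition on $0\in\Gamma_n$ and reveal $J=\{i\le d\mid e_i\in\Gamma_n\}$. Its
size $\xi$ is binomial with parameters $d$ and $\lambda$. The subcubes
\[
H_i=e_i+\langle e_l\mid l\le d,\ l\notin J\rangle,\qquad i\in J,
\]
are pairwise disjoint and have dimension $d-\xi$, and the only revealed vertex
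of $H_i$ is $e_i$. Given $J$, the events that $e_i$ lies in a marked component
of $\Gamma_n\cap H_i$ are therefore independent, and each has probability
$\theta_{d-\xi}$. Any one of them puts $0$ into a marked component of
$\Gamma_n\cap Q_2^d$. By eqs.~\eqref{E:power} and \eqref{E:slow},
\[
1-\theta\le\EE\big[(1-\theta_{d-\xi})^\xi\big]
\le\EE\big[(1-\theta)^\xi\big]+\gamma\theta\,\EE[\xi^2]
\le(1-\lambda\theta)^d+(c+c^2)\gamma\theta .
\]
Here $(1-\lambda\theta)^d\le e^{-d\lambda\theta}\le
e^{-c\theta}+(n-d)\lambda\theta$, so eq.~\eqref{E:dim} yields
$1-\theta\le e^{-c\theta}+O(\gamma\theta)$. As $\theta>0$, this says that
$\phi(\theta)\le1+O(\gamma)$. By eq.~\eqref{E:stable},
$\theta_{n-m}\ge\theta\ge\alpha-O(\gamma)$.

\smallskip\noindent
{\it Claim $2$.} $\theta_n\le\alpha+O(\gamma)$.\\
Given $0\in\Gamma_n$, we have $0\notin W$ exactly when $0$ is unmarked and, for
each $i$, the vertex $e_i$ lies in no marked component of
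$\Gamma_n\setminus\{0\}$. These $n+1$ events are decreasing and do not depend
on whether $0$ is selected. Each of the last $n$ has probability at least
$\PP(e_i\notin W)=1-\lambda\theta_n$. Harris' inequality, eq.~\eqref{E:power}
and the bound $|e^{-x}-(1-x)|\le x^2$ for $x\ge0$ give
\[
1-\theta_n\ge(1-g)(1-\lambda\theta_n)^n
\ge e^{-c\theta_n}-n(\lambda\theta_n)^2-g .
\]
Thus $\phi(\theta_n)\ge1-c^2/n-g/\theta_n$. By Claim~$1$ and
eq.~\eqref{E:small} we have $\theta_n\ge\gamma$. Hence
$\phi(\theta_n)\ge1-O(\gamma)$, and eq.~\eqref{E:stable} applies.
\end{proof}

We call the $2^m$ cosets of $Q_2^{n-m}$ {\it layers}. By Lemma~\ref{L:theta},
almost all of $W$ can be recognized inside single layers. Distinct layers are
independent, and this shows both that $|W|$ is concentrated and that $W$ is
well spread.

\begin{lemma}\label{L:layers}
We have
\begin{equation}\label{E:size}
\EE\,\big|\,|W|-\alpha\lambda2^n\big|=O(\gamma\lambda2^n),
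\end{equation}
and for every vertex $v$
\begin{equation}\label{E:dense}
\PP\left(\Ball(v,3)\cap W=\varnothing\right)\le n^{-\ln n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W'\subseteq W$ be the union, over all layers $H$, of the marked components
of $\Gamma_n\cap H$. By Lemma~\ref{L:theta}, both
$\EE|W'|=\theta_{n-m}\lambda2^n$ and $\EE|W|=\theta_n\lambda2^n$ equal
$(\alpha+O(\gamma))\lambda2^n$. In particular the nonnegative variable
$|W|-|W'|$ has mean $O(\gamma\lambda2^n)$. Furthermore $|W'|$ is a sum of $2^m$
independent variables with values in $[0,2^{n-m}]$. Its standard deviation, and
hence $\EE\big||W'|-\EE|W'|\big|$, is at most
$2^{n-m/2}=O(\gamma\lambda2^n)$. The triangle inequality now gives
eq.~\eqref{E:size}.

Changing three of the last $m$ coordinates of $v$ produces $\binom m3$ vertices
of $\Ball(v,3)$ in distinct layers. They belong to $W'$ independently, each
with probability $\lambda\theta_{n-m}$. For large $n$ we have
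$\binom m3\ge(\gamma n)^3/7$ and, by Lemma~\ref{L:theta} and
eq.~\eqref{E:small}, $\lambda\theta_{n-m}\ge7\gamma/n$. So the probability that
none of them belongs to $W'$ is at most $e^{-\gamma^4n^2}=n^{-\ln n}$.
\end{proof}

\section{Common boundary vertices and paths}

Call a vertex $z$ a {\it junction} of an induced subgraph $\Gamma$ if it is
adjacent to two distinct marked components of $\Gamma\setminus\{z\}$. Let $a$
be the probability that $z$ is a junction of $\Gamma_n$. By symmetry it does
not depend on $z$. Selecting a junction lowers the number of marked components.
The mean of that number is small and almost convex as a function of the
selection probability, so it cannot decrease fast. This is the argument of
\cite{AKN}.

\begin{lemma}\label{L:junction}
We have $a\le2n\sqrt g$.
\end{lemma}

\begin{proof}
Let $N(\Gamma)$ be the number of marked components of $\Gamma$. Let $2^nf(t)$
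be its mean when vertices are selected with probability $t$ and, as before,
marked with probability $g$. There are no more marked components than marks, so
$0\le f\le g$.

If each vertex is given its own selection probability, the mean of $N$ is
affine in each of these probabilities. The chain rule therefore gives Russo's
formula
\[
2^nf'(\lambda)=\sum_z
\EE\big[N(\Gamma_n\cup\{z\})-N(\Gamma_n\setminus\{z\})\big].
\]
The difference in brackets is at most $1$, it is at most $0$ if $z$ is
unmarked, and it is at most $-1$ if $z$ is a junction. Hence
$f'(\lambda)\le g-a$.

A nonempty connected set $C$ is a component with probability
$w_C(t)=t^{|C|}(1-t)^{|\partial C|}$. Summing over all such sets, we have
\[
2^nf(t)=\sum_C\big(1-(1-g)^{|C|}\big)\,w_C(t)\qquad\text{and}\qquad
\sum_C|C|\,w_C(t)=t\,2^n .
\]
Since $|\partial C|\le n|C|$,
\[
\frac{w_C''}{w_C}\ge(\ln w_C)''
=-\frac{|C|}{t^2}-\frac{|\partial C|}{(1-t)^2}
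\ge-|C|\left(\frac1{t^2}+\frac n{(1-t)^2}\right).
\]
It follows that $f''(t)\ge-\frac1t-\frac{nt}{(1-t)^2}\ge-2n$ for
$t\in[\frac1n,\lambda]$. This interval contains $\lambda-\sqrt g$, so by
Taylor's theorem
\[
g\ge f(\lambda-\sqrt g)\ge f(\lambda)-\sqrt g\,f'(\lambda)-ng
\ge\sqrt g\,(a-g)-ng .
\]
Thus $a\le g+(n+1)\sqrt g\le2n\sqrt g$.
\end{proof}

Let $\tau(u,v)$ be the probability that $u$ and $v$ lie in two distinct marked
components of $\Gamma_n$. Lemma~\ref{L:junction} bounds $\tau$ for nearby
vertices, and eq.~\eqref{E:dense} carries the bound along a path.

\begin{lemma}\label{L:paths}
For all vertices $u,v$ we have $\tau(u,v)=O(n^{-2k-1})$.
\end{lemma}

\begin{proof}
{\it Claim.} If $y$ and $y'$ are at distance at most $7$, then
$\tau(y,y')\le6n^5a$.\\
Fix a shortest path from $y$ to $y'$, with inner vertices $z_1,\dots,z_r$,
where $r\le6$. Suppose that $y$ and $y'$ lie in distinct marked components, and
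add $z_1,z_2,\dots$ to $\Gamma_n$ one at a time. Some $z_j$ is the first whose
addition connects $y$ to $y'$, and this $z_j$ is a junction of
$\Gamma_n\cup\{z_1,\dots,z_{j-1}\}$. For fixed $j$, the latter graph is
distributed as $\Gamma_n$ conditioned on $z_1,\dots,z_{j-1}\in\Gamma_n$, an
event of probability $\lambda^{j-1}\ge n^{-5}$. So $z_j$ is a junction of it
with probability at most $n^5a$. Summing over $j$ proves the Claim.

Now let $u\ne v$ and fix a path $u=x_0,x_1,\dots,x_\ell=v$ in $Q_2^n$ with
$\ell\le n$. Suppose that $u$ and $v$ lie in distinct marked components and
that every ball $\Ball(x_i,3)$ meets $W$. Pick $y_i\in\Ball(x_i,3)\cap W$, with
$y_0=u$ and $y_\ell=v$. For some $i$ the vertices $y_i$ and $y_{i+1}$ lie in
distinct marked components, and their distance is at most $7$. A ball of radius
$3$ has at most $n^3$ vertices, so there are at most $n^7$ possibilities for
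$(i,y_i,y_{i+1})$. By eq.~\eqref{E:dense}, the Claim and
Lemma~\ref{L:junction},
\[
\tau(u,v)\le(n+1)\,n^{-\ln n}+n^7\cdot6n^5\cdot2n\sqrt g=O(n^{-2k-1}),
\]
because $\sqrt g=n^{-2k-14}$.
\end{proof}

\section{The largest component}

Together with the asymptotics of $\alpha$ from Section~2, the following is the
Theorem of the Introduction.

\begin{theorem}\label{T:giant}
Fix $\epsilon>0$ and $k\in\mathbb{N}$, and suppose that $\chi_n\le\epsilon$ and
$\chi_n/\sqrt{\ln n/n}\to\infty$. Then a.s.~$\Gamma_n$ has a unique largest
component, of size $(1+o(1))\,\alpha(\chi_n)\frac{1+\chi_n}{n}2^n$, and every
other component has at most $2^n/n^k$ vertices.
\end{theorem}

\begin{proof}
We may assume $k\ge2$, so that $2^n/n^k=o(\alpha\lambda2^n)$ by
eq.~\eqref{E:small}. Let $L$ be a largest marked component, with
$L=\varnothing$ if there is none. For each $u\in W$, at least $|W\setminus L|$
vertices of $W$ lie outside the component of $u$. By Lemma~\ref{L:paths},
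\[
\EE\big[|W\setminus L|^2\big]\le\EE\big[|W|\cdot|W\setminus L|\big]
\le\sum_{u,v}\tau(u,v)=O(4^nn^{-2k-1}),
\]
and Markov's inequality shows that a.s.~$|W\setminus L|\le2^n/n^k$. By
eqs.~\eqref{E:size} and \eqref{E:small} and Markov's inequality again,
a.s.~$|W|\sim\alpha\lambda2^n$. Hence a.s.~$|L|\sim\alpha\lambda2^n$, and every
other marked component has at most $2^n/n^k$ vertices.

It remains to consider the unmarked components. Given $\Gamma_n$, a component
with at least $n/g$ vertices is unmarked with probability at most
$(1-g)^{n/g}\le e^{-n}$, and there are at most $2^n$ components. So a.s.~every
unmarked component has fewer than $n/g\le2^n/n^k$ vertices. Therefore a.s.~$L$
is the unique largest component, which proves the theorem.
\end{proof}

\end{document}
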